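\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\FF}{\mathbb F}
\newcommand{\SC}{\mathbb S}
\newcommand{\cyc}{\sum_{\rm cyc}}

\begin{document}

\begin{center}
{\Large\bf QCD sum rules for $\rho$-meson form factors at three loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the complete $O(\alpha_s^2)$ perturbative contribution to the three-point sum rules for the electric, magnetic and quadrupole form factors of the $\rho$-meson. The underlying three-loop correlator of vector currents is obtained for arbitrary virtualities from the broken conformal Ward identity. It has the form of a one-loop parametric integral with explicit weights. At large momentum transfer it reproduces the known one-loop correction to hard gluon exchange.
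\end{abstract}

\section{Introduction}

QCD sum rules \cite{SVZ} relate hadronic form factors to correlators of three currents, which can be expanded at euclidean momenta into a perturbative term and condensate terms. For the $\rho$-meson the leading order (LO) analysis is due to Ioffe and Smilga \cite{IS}. Braguta and Onishchenko \cite{BO} added the $O(\alpha_s)$ correction (NLO) and found that it reaches about $30\%$, which makes the next order relevant.

To our knowledge NLO is still the highest order available for these sum rules and for the closely related pion ones \cite{pion}. The $\rho$-meson form factors have also been studied with light-cone sum rules and $k_T$ factorization \cite{other}. The hard-scattering kernel of the pion is known at two loops \cite{hard2}, but it describes only the leading power of the momentum transfer. A three-loop correlator of three currents was computed in \cite{MM}, for the anomalous $VVA$ case and as an expansion in one small momentum.

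In this work we obtain the $O(\alpha_s^2)$ term (NNLO) for massless quarks, with all colour structures and at arbitrary momentum transfer. The tools are known: the anomalous conformal Ward identity \cite{CWI}, the Lagrangian insertion method as applied to QCD currents in \cite{CHSY}, and Crewther's idea of fixing a conformal correlator by its short-distance limits \cite{Crewther}. The new step is the explicit solution of the anomalous identity. Its source is determined by the gluon condensate coefficient of the same correlator, and a single one-loop integration solves it up to two constants. These follow from the Adler function and the unpolarized Bjorken sum rule.

Section 2 states the result and explains the method. Section 3 contains the sum rules and their comparison with known limits, and section 4 our conclusions. The calculations are given in three appendices.

\section{The method}

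We use $\langle0|j_\mu|\rho^+\rangle=\epsilon_\mu m_\rho^2/g_\rho$ and the form factors that enter the resonance term of \cite{BO},
\begin{align}
\langle\rho^+(p',\epsilon')|j^{\rm el}_\mu|\rho^+(p,\epsilon)\rangle
=-\epsilon^\alpha\epsilon'^{*\beta}\Big\{&(p+p')_\mu\Big[g_{\alpha\beta}F_1+\frac{p'_\alpha p_\beta}{m_\rho^2}F_3\Big]\nonumber\\
&-(p'_\alpha g_{\beta\mu}+p_\beta g_{\alpha\mu})(F_1+F_2)\Big\}.\label{vertex}
\end{align}
By $G$-parity only the isovector part of $j^{\rm el}$ contributes. We therefore need the coefficient $\Pi$ of $\varepsilon^{abc}$ in the correlator of three isovector currents. It is symmetric under cyclic permutations of the currents.

From now on scalar products are euclidean. The currents carry incoming momenta $p_1=p$, $p_2=-p'$ and $p_3$, with $p_3^2=Q^2$. They are contracted with vectors $e_i$, which in momentum space obey $e_i\cdot p_i=0$. Put
\[
P_1=e_1\cdot p_2,\qquad P_2=e_2\cdot p_3,\qquad P_3=e_3\cdot p_1 .
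\]
Up to a polynomial subtraction and a fixed overall factor, we represent the perturbative correlator as
\begin{equation}
\Pi=\int_0^\infty\frac{d^3t}{T^3}\,e^{-\sum_ip_i^2/4t_i}
\Big[\cyc(e_1\cdot e_2)P_3\Big(\cB_3-\frac{x_3}2\cA\Big)-\frac{P_1P_2P_3}{4T}\,\cA\Big],\label{rep}
\end{equation}
where $T=t_1+t_2+t_3$ and $x_i=t_i/T$. The $x_i$ are the usual one-loop Feynman parameters, and the $4t_i$ are Borel parameters.

Let $a_s=\alpha_s(\mu)/4\pi$ in the $\overline{\rm MS}$ scheme, $C_F=4/3$ and $\beta_0=11-2n_f/3$. The only multiloop input consists of the non-singlet Adler function \cite{Adler} and the coefficient function of the unpolarized Bjorken sum rule \cite{Bj}, both at virtuality $\mu^2$:
\begin{align}
D&=1+\frac{\alpha_s}\pi+\Big(\frac{\alpha_s}\pi\Big)^2\Big[\frac1{12}+\beta_0\Big(\frac{11}8-\zeta_3\Big)\Big],\nonumber\\
C&=1-\frac23\,\frac{\alpha_s}\pi+\Big(\frac{\alpha_s}\pi\Big)^2\Big[\frac{19}{18}-\frac49\beta_0\Big].\label{DC}
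\end{align}
Our main result is that, up to terms of order $\alpha_s^3$,
\begin{equation}
\boxed{\ \cA=4D(3C-2)+a_s^2C_F\beta_0\,f,\qquad \cB_i=2DC+a_s^2C_F\beta_0\,h_i\ }\label{main}
\end{equation}
with
\begin{align}
f={}&12\ell+8(l_1+l_2+l_3)-2\sum_{i<j}(l_i-l_j)^2-58-2\pi^2\nonumber\\
&-8\cyc\int_0^1\!du\,dv\,(2-u-v)\,\Li\Big(-\frac{x_1/u+x_2/v}{x_3}\Big),\label{f}\\
h_3={}&-2\ell+2(l_1+l_2)-\sum_{i<j}(l_i-l_j)^2-15-\pi^2\nonumber\\
&-2\int_0^1\!du\,dv\,\Big[2\ln\Big(\frac{x_1}u+x_2+\frac{x_3}v\Big)
+\Li\Big(-\frac{x_1/u+x_2}{x_3}\Big)+\Li\Big(-\frac{x_2+x_3/v}{x_1}\Big)\nonumber\\
&\hspace{3cm}+2(1-v)\,\Li\Big(-\frac{x_2/u+x_3/v}{x_1}\Big)+(x_1\leftrightarrow x_2)\Big].\label{h}
\end{align}
Here $l_i=\ln x_i$ and $\ell=\ln(4T/\mu^2)-\gamma_E$. The exchange $x_1\leftrightarrow x_2$ applies to all four terms in the bracket, and $h_1,h_2$ follow by cyclic permutation.

We derive (\ref{main}) in coordinate space. Place the currents at distinct points $y_i$, and define $y_{ij}=y_i-y_j$ and
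\[
Y_1=y_{23}^2,\quad v_{ij}=\frac{e_i\cdot y_{ij}}{y_{ij}^2},\quad V_1=v_{12}-v_{13},\quad
H_{ij}=\frac{e_i\cdot e_j}{y_{ij}^2}+2v_{ij}v_{ji},
\]
together with their cyclic permutations. Write the correlator as $\mathcal G/(Y_1Y_2Y_3)$. In a conformal theory $\mathcal G$ would be invariant, with the $e_i$ transforming as tangent vectors. The parity-even invariants are polynomials in $V_i$ and $H_{ij}$ \cite{CFT}. Just two of them are cyclically symmetric and linear in each $e_i$:
\begin{equation}
\FF=2V_1V_2V_3+\cyc H_{12}V_3,\qquad \SC=-V_1V_2V_3+\frac12\cyc H_{12}V_3 .\label{FS}
\end{equation}
They are the loops of a free quark and of a free scalar, and we normalize $\mathcal G=\FF$ at LO. Their weights in (\ref{rep}) are constant: $(\cA,\cB_i)=(4,2)$ for $\FF$ and $(-8,0)$ for $\SC$ (Appendix B).

In QCD, an infinitesimal conformal transformation with local scale factor $1+\chi(z)$ changes a correlator of gauge-invariant operators by an insertion of the trace anomaly weighted with $\chi(z)$ \cite{CWI}. In our case this reads
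\begin{equation}
\delta\mathcal G=2a_s^2C_F\beta_0\Big[\int\frac{d^4z}{\pi^2}\,\chi(z)X(z)+c\,\FF\sum_i\chi(y_i)\Big]+O(a_s^3).\label{CWI}
\end{equation}
Here $a_sC_FX(z)/\pi^2$ is the lowest-order insertion of $\frac14G^a_{\mu\nu}G^a_{\mu\nu}(z)$ into $\mathcal G$. The function $X$ is rational and conformally covariant, with weight four in $z$. It is calculated in Appendix A.

The term with the constant $c$ is the most general contact term. Indeed, the current is the only gauge-invariant operator of dimension three with its quantum numbers, and there is no operator of dimension two that could multiply $\partial\chi$. The integral in (\ref{CWI}) converges conditionally at $z=y_i$, and we define it by dimensional regularization. By eq.~(\ref{sing}) below, this differs from the principal value only by a shift of $c$.

To solve (\ref{CWI}), integrate the same function $X$ over $d=4+2\eta$ dimensions:
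\begin{equation}
\Phi_\eta=\mu^{2\eta}\Big[\int\frac{d^dz}{\pi^{d/2}}\,X(z)+c\,\FF\cyc\Big(\frac{Y_1Y_2}{Y_3}\Big)^\eta\,\Big].\label{Phi}
\end{equation}
This is regular at $\eta=0$. The weights of the measure and of $X$ now differ by $2\eta$, so the variation of the integral inserts $2\eta\chi(z)$. The variation of $(Y_1Y_2/Y_3)^\eta$ multiplies it by $2\eta\chi(y_3)$. Hence $a_s^2C_F\beta_0\,\partial_\eta\Phi_\eta|_{\eta=0}$ satisfies (\ref{CWI}). Its difference from $\mathcal G$ is a cyclically symmetric invariant, and therefore
\begin{equation}
\mathcal G=n_F(a_s)\,\FF+n_S(a_s)\,\SC+a_s^2C_F\beta_0\,\partial_\eta\Phi_\eta\big|_{\eta=0}+O(a_s^3).\label{sol}
\end{equation}
No large-$n_f$ approximation is involved: whatever the three-loop diagrams contribute besides the last term is contained in the numbers $n_F$ and $n_S$.

For constant $\chi$, eq.~(\ref{CWI}) is the renormalization group equation, so the NLO term of $\mathcal G$ is $a_sC_F\Phi_0$. In Appendix B we evaluate $\Phi_\eta$ and find $c=2$ and
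\begin{equation}
\Phi_0=\FF+2\,\SC .\label{NLO}
\end{equation}
The derivative of $\Phi_\eta$ gives (\ref{f}) and (\ref{h}) up to additive constants, which are equivalent to $n_F$ and $n_S$. They are fixed in Appendix C, which completes the derivation of (\ref{main}).

\section{Analysis of the sum rules}

The double Borel transform of (\ref{rep}) simply fixes $t_1$ and $t_2$. For equal Borel parameters $M^2=2/\tau$ we have
\[
x_3=x,\qquad x_1=x_2=\frac{\bar x}2,\qquad T=\frac1{\tau\bar x},\qquad \bar x=1-x .
\]
The remaining integration is $\tau^{-2}\int_0^1dx\,\bar x\,e^{-\tau s_x}$, with $s_x=Q^2\bar x/4x$.

As in \cite{IS,BO}, we assign the region $s_1+s_2>s_0$ of the double dispersion integral to the continuum. The variable $s=(s_1+s_2)/2$ is conjugate to $\tau$. The subtraction is thus performed with
\[
\tau^{-n}e^{-\tau s_x}=\int_{s_x}^\infty ds\,e^{-\tau s}\,\frac{(s-s_x)^{n-1}}{\Gamma(n)}
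\]
and its derivative with respect to $n$.

In the vertex (\ref{vertex}), the structures $(e_1\cdot e_2)P_3$, $(e_2\cdot e_3)P_1$ and $P_1P_2P_3$ have relative coefficients $2F_1$, $F_1+F_2$ and $-2F_3/m_\rho^2$. The overall factor is fixed by the Ward identity at $Q^2=0$ and the LO two-point density $1/4\pi^2$. We obtain the NNLO sum rules
\begin{equation}
\Big\{F_1,\,F_2,\,\frac{F_3}{m_\rho^2}\Big\}=\frac{3g_\rho^2}{8\pi^2m_\rho^4}\int_0^{s_0/2}\!ds\;e^{2(m_\rho^2-s)/M^2}\{\rho_1,\rho_2,\rho_3\}+\mbox{condensates},\label{SR}
\end{equation}
where
\begin{align}
\rho_1&=\int_{x_0}^1dx\,\bar x\,(s-s_x)\Big[\cB_3-\frac x2\,\cA\Big]_{\ell=L-1},\nonumber\\
\rho_2&=\int_{x_0}^1dx\,\bar x\,(s-s_x)\Big[2\cB_1-\cB_3+\Big(x-\frac12\Big)\cA\Big]_{\ell=L-1},\label{rho}\\
\rho_3&=\frac14\int_{x_0}^1dx\,\bar x^2\,\cA\big|_{\ell=L},\qquad
x_0=\frac{Q^2}{Q^2+4s},\qquad L=\ln\frac{4(s-s_x)}{\bar x\mu^2}.\nonumber
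\end{align}
The condensate terms are those of \cite{IS,BO}. For $n_f=3$ the weights are
\begin{align*}
\cA&=4-4\,\frac{\alpha_s}\pi+\Big(\frac{\alpha_s}\pi\Big)^2\Big(-36.77+\frac34f\Big),\\
\cB_i&=2+\frac23\,\frac{\alpha_s}\pi+\Big(\frac{\alpha_s}\pi\Big)^2\Big(-3.94+\frac34h_i\Big).
\end{align*}

Let us first compare the NLO term with \cite{BO}. According to (\ref{NLO}) it is a sum of two one-loop diagrams, so its double spectral density is algebraic. Let $k_0$ and $k_{1,2}$ be the cut momenta of the spectator and of the struck quark. The density of $\SC$ follows from the LO one on replacing $\frac14{\rm Tr}(\hat k_0\gamma_\alpha\hat k_1\gamma_\mu\hat k_2\gamma_\beta)$ by $(k_1+k_2)_\mu(k_1-k_0)_\alpha(k_2-k_0)_\beta$. For the four contractions $I_i$ defined in \cite{BO}, with $s_3=Q^2$ and $k=(s_1+s_2+s_3)^2-4s_1s_2$, this gives
\begin{align}
\sqrt k\,I_1^{(1)}&=(s_1+s_2+s_3)\big[s_3^2-(s_1-s_2)^2\big]-2s_1s_2s_3,\nonumber\\
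\sqrt k\,I_2^{(1)}&=2(s_3^2-s_1^2-s_2^2)-8s_1s_2,\label{I}\\
\sqrt k\,I_3^{(1)}&=2(s_3^2-s_1^2+s_2^2)-8s_2s_3,\qquad I_4^{(1)}=I_3^{(1)}\big|_{s_1\leftrightarrow s_2}.\nonumber
\end{align}
These are the polynomial terms of \cite{BO}, apart from two apparent misprints there: a missing $s_3^3$ in $I_1$, and $s_1s_2$ in place of $s_1s_3$ in $I_4$. The formulas of \cite{BO} also contain a common combination of logarithms and dilogarithms, which by (\ref{NLO}) must be absent. At $s_1=s_2$ its dilogarithms and double logarithms do cancel. Its single logarithms cancel there as well if the sign of the term linear in $\log v_3$ (in the notation of \cite{BO}) is reversed.

Next consider large $Q^2$, where $x_1,x_2\to0$. Using $\Li(-r)\to-\zeta_2-\frac12\ln^2r$ for $r\to\infty$, we find
\begin{align}
f&\to12\ell+4l_1l_2-2(l_1+l_2)-36+4\zeta_2,\nonumber\\
h_3&\to-2\ell+2l_1l_2-3(l_1+l_2)-12+2\zeta_2,\label{lim}\\
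h_{1,2}&\to-2\ell+2l_1l_2-2l_{1,2}-15+2\zeta_2 .\nonumber
\end{align}
The longitudinal amplitude is selected by $e_i=n-p_i(n\cdot p_i)/p_i^2$, with $n^2=n\cdot p_3=0$. In terms of $\tau_3=1/4t_3$ its leading power is proportional to
\[
\int_0^\infty d\tau_3\,\tau_3\,e^{-\tau_3Q^2}\Big[\cB_1+\cB_2-\cB_3+\frac12(1-\tau_3Q^2)\cA\Big].
\]
Integration by parts replaces $1-\tau_3Q^2$ with $-1-\theta$, where $\theta=\tau_3\partial/\partial\tau_3$, $\theta\ell=-1$ and $\theta l_{1,2}=1$. All logarithms of $x_1$ and $x_2$ then cancel:
\[
h_1+h_2-h_3-\tfrac12(1+\theta)f=8-8\ell .
\]
The integration sets $\ell\to\ln(Q^2/\mu^2)-1$, and the constant weights contribute $4D(1-C)$. The NLO amplitude is thus multiplied by
\begin{equation}
1+\frac{\alpha_s}\pi\Big[\frac{\beta_0}4\Big(\frac{14}3-\ln\frac{Q^2}{\mu^2}\Big)-\frac7{12}\Big].\label{LL}
\end{equation}

Collinear factorization predicts this factor independently. The one-loop hard kernel, convoluted with two asymptotic distribution amplitudes, gives (\ref{LL}) with $-3.92$ in place of $-7/12$ \cite{hard1}. Each current supplies the spectral distribution \cite{DA}
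\[
6x\bar x\,\Big[1+a_sC_F\Big(5-\frac{\pi^2}3+\ln^2\frac{\bar x}x\Big)\Big],
\]
whose $1/x$ moment is $3(1+5\alpha_s/3\pi)$. The predicted constant is therefore $-3.92+10/3$, which equals $-7/12$ to the quoted accuracy. Neither of these results was used in our derivation. The agreement of $14/3$ and the cancellation of $\pi^2$ test both the functions $f,h_i$ and their constants.

The electric form factor is power suppressed relative to the longitudinal amplitude and is not described by this factorization. From (\ref{rho}) and (\ref{lim}) we get
\begin{equation}
\rho_1\to\frac{64\,\alpha_s\,s^3}{9\pi Q^4}\Big\{1+\frac{\alpha_s}\pi\Big[\frac{\beta_0}4\Big(\frac{29}6+\frac12\ln\frac{Q^2}{2s}-\ln\frac{Q^2}{\mu^2}\Big)-\frac7{12}\Big]\Big\}.\label{TT}
\end{equation}
For $n_f=3$ and $\mu=Q$ the square bracket is $10.3+\frac98\ln(Q^2/2s)$. In this regime the NNLO term is large and positive, and the natural scale of the coupling lies well below $Q$. In $\rho_2$ and $\rho_3$ the product $l_1l_2$ survives and produces corrections of relative order $\beta_0\alpha_s^2\ln^2(Q^2/s)$.

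\section{Conclusion}

Eqs.~(\ref{rep})--(\ref{h}) give the transverse correlator of three isovector currents in massless QCD through three loops, for arbitrary virtualities. Eqs.~(\ref{SR}) and (\ref{rho}) are the resulting NNLO sum rules for all three $\rho$-meson form factors. By chiral symmetry the same correlator governs the pion sum rule with axial currents. As a by-product, the NLO double spectral density reduces to the algebraic form (\ref{I}).

Our results are analytic, and we have not repeated the numerical analysis at intermediate $Q^2$. Such an analysis should redetermine $s_0$ and $g_\rho$ from the two-point sum rule at the same order. Radiative corrections to the condensate terms are not included.

\appendix

\section{The insertion of $G^2$}

Since $X(z)$ is conformally covariant, it is determined by its limit $z\to\infty$. In this limit $G^2(z)$ selects the scalar operator of dimension four from the product of the three currents. We thus need only the gluon condensate coefficient in coordinate space.

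In a constant field the massless propagator in the Fock--Schwinger gauge is
\[
S=\frac{e^{i\varphi}}{2\pi^2r^4}\Big[\hat r-\frac i8\,r^2\{\hat r,\hat G\}\Big],\qquad \hat G=\frac g2\,G_{\mu\nu}\gamma_\mu\gamma_\nu ,
\]
where $\varphi$ is the straight-line phase. Further second-order terms vanish on averaging (see the appendix of \cite{BO}). The average is $g^2G_{\mu\nu}G_{\rho\sigma}\to w(\delta_{\mu\rho}\delta_{\nu\sigma}-\delta_{\mu\sigma}\delta_{\nu\rho})$, with $w=g^2G^2/24N_c$.

Put $r_1=y_{23}$, $r_2=y_{31}$, $r_3=y_{12}$ and $\tr=\frac14{\rm Tr}$. The three phases add up to the flux through the triangle. Its mean square is $-w\lambda/16$, where $\lambda=\cyc(Y_3^2-2Y_1Y_2)$. The interference of the flux with a spin term contains $\{\hat r_i,[\hat r_1,\hat r_2]\}=0$. Two spin terms give
\[
\{\hat r_3,\hat G\}\,\hat e_2\,\{\hat r_1,\hat G\}\to-4w\big[2(r_1\cdot e_2)\hat r_3+2(r_3\cdot e_2)\hat r_1-\hat r_3\hat e_2\hat r_1\big].
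\]
The $G^2$ term of $\mathcal G$ is therefore $wX_\infty/16$, with
\[
X_\infty=\cyc\Big\{\Big(\frac12Y_3^2-2Y_1Y_2\Big)\FF+\frac2{Y_2}\,\tr\big[\hat e_1(Y_1v_{23}\hat r_3-Y_3v_{21}\hat r_1)\hat e_3\hat r_2\big]\Big\}.
\]
We used $\tr[\hat e_1\hat r_3\hat e_2\hat r_1\hat e_3\hat r_2]=Y_1Y_2Y_3\FF$. The remaining traces follow from $r_1=-r_2-r_3$ and
\begin{align*}
\tr[\hat e_1\hat r_3\hat e_3\hat r_2]&=Y_2\big[Y_3v_{31}V_1+Y_1v_{13}V_3+\tfrac12(Y_2+Y_3-Y_1)H_{13}\big],\\
\tr[\hat e_1\hat r_2\hat e_3\hat r_2]&=-Y_2^2H_{13}.
\end{align*}
With $\langle G^2(z)G^2(0)\rangle=48(N_c^2-1)/\pi^4z^8$, the insertion of $\frac14G^2(z)$ tends to $a_sC_FX_\infty/\pi^2z^8$. Hence $X\to X_\infty/z^8$.

Finite $z$ is restored by an inversion about $z$. With $z_i=y_i-z$, it leaves $V_i$ and $H_{ij}$ unchanged and replaces
\[
Y_1\to Z_1=\frac{Y_1}{z_2^2z_3^2},\qquad v_{ij}\to u_{ij}=v_{ij}-\frac{e_i\cdot z_i}{z_i^2}.
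\]
Collecting terms, we obtain
\begin{align}
X=\cyc\Big\{&Z_3^2\big[\tfrac12\FF+2u_{31}u_{21}V_1+2u_{32}u_{12}V_2+H_{13}u_{21}-H_{23}u_{12}\big]\label{X}\\
+\,&Z_1Z_2\big[-2\FF+2u_{32}u_{21}V_1+2u_{31}u_{12}V_2+H_{12}V_3+H_{13}u_{23}-H_{23}u_{13}\big]\Big\}.\nonumber
\end{align}
At $z\to y_3$ the only singularity that is not absolutely integrable comes from the two spin terms adjacent to $y_3$:
\begin{equation}
X=-\frac1{z_3^4}\,\FF\Big|_{e_3\to e_3-4z_3(z_3\cdot e_3)/z_3^2}+O(|z_3|^{-3}).\label{sing}
\end{equation}
Its angular average is proportional to $(d-4)\FF$. This shows that $\Phi_\eta$ is regular at $\eta=0$, and that the regularization affects only $c$.

\section{The integral $\Phi_\eta$}

\paragraph{Integration over $z$.}
A monomial $\prod Z_i^{m_i}$ in (\ref{X}) contains $\prod(z_i^2)^{-b_i}$, with $b_i=2-m_i$. The Mellin--Barnes formula for the one-loop triangle \cite{MB} reads
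\[
\int\frac{d^dz}{\pi^{d/2}}\prod_iZ_i^{m_i}=\frac1{\Gamma(2\eta)}\int[d\sigma]\prod_i\frac{\Gamma(\sigma_i)\Gamma(\nu_i+m_i)}{\Gamma(b_i)}\,Y_i^{-\nu_i},
\]
where $\sum\sigma_i=2\eta$, $\nu_i=\sigma_i-\eta$ and $[d\sigma]=d\sigma_1d\sigma_2/(2\pi i)^2$. Individual terms of (\ref{X}) are defined by continuation in $\eta$.

The numerators are generated by $d_i=\frac12e_i\cdot\partial/\partial y_i$, for which $d_jv_{ij}=-H_{ij}/2$. The rules are
\[
b_1u_{12}\to d_1+m_2V_1,\qquad b_1u_{13}\to d_1-m_3V_1
\]
and their cyclic permutations. In a product of two such factors the left derivative also acts on the right factor.

In the $Z_3^2$ term $b_3=0$, and we split $u_{3j}=v_{3j}-e_3\cdot z_3/z_3^2$. The part without $z_3$ is a two-point integral. In the other part $d_3/[b_3\Gamma(b_3)]\to d_3$. The result is
\begin{align}
\int\frac{d^dz}{\pi^{d/2}}X=\frac1{\Gamma(2\eta)}\cyc\Big\{&\int[d\sigma]\prod_i\Gamma(\sigma_i)\Gamma(\nu_i)\,
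\big[\nu_1\nu_2(\cU+\cW)+\nu_3(1+\nu_3)\cW\big]\prod_iY_i^{-\nu_i}\nonumber\\
&+\Gamma(\eta)^2\,\Gamma(2-\eta)\,Y_3^\eta\,\big(\tfrac12\FF+\eta\cT\big)\Big\},\label{MBX}
\end{align}
where
\begin{align*}
\cU&=-2V_1V_2V_3-H_{12}V_3-\tfrac32(H_{13}V_2+H_{23}V_1)+(V_2V_3-H_{23})d_1-(V_1V_3-H_{13})d_2,\\
\cW&=(V_1d_2+V_2d_1)d_3,\\
\cT&=v_{21}\big(v_{31}V_1+\tfrac12H_{13}\big)+v_{12}\big(v_{32}V_2-\tfrac12H_{23}\big).
\end{align*}
Since $d_3$ brings down $\nu_1$ or $\nu_2$, each term retains at most one of the poles $\nu_i=0$. For small $\eta>0$ it therefore has a straight contour with all poles in each $\sigma_i$ on the left.

\paragraph{Fourier transformation.}
We exponentiate the $Y_i$ with Schwinger parameters $\alpha_1=t_2t_3/T$ and cyclic permutations. Then $d^3\alpha=t_1t_2t_3\,d^3t/T^3$, and the Fourier transform of $e^{-\sum\alpha_iY_i}$ is $\pi^4(T/t_1t_2t_3)^2e^{-\sum p_i^2/4t_i}$. In the numerator the $y_i$ act as independent Gaussian variables of mean $ip_i/2t_i$ and variance $1/2t_i$.

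Assign the sign $+$ to $v_{12},v_{23},v_{31}$ and the sign $-$ to $v_{21},v_{32},v_{13}$. Apart from $\Gamma$-functions, the mean of $v_{jk}$ is its sign times $-ix_jP_j/2$. The contraction of $v_{1j}$ with $v_{2k}$ is the product of their signs times $-\frac12\alpha_3x_3\,e_1\cdot e_2$. For $v_{12}v_{21}$ there is an extra term $-\frac12\alpha_3\,e_1\cdot e_2$. Since $\alpha_3x_3=Tx_1x_2x_3$, this produces the form (\ref{rep}).

To state the weights, define
\[
K_i=\frac1{1+\nu_i},\qquad K_i'=\frac1{2+\nu_i},\qquad N_i=K_iK_i'=K_i-K_i' .
\]
A term of $\mathcal G$ proportional to $\prod Y_i^{-\nu_i}$ contributes $\prod\alpha_i^{\nu_i}/\Gamma(1+\nu_i)$ times the following factors.
\begin{itemize}
\item For $\cA$, replace $H_{ij}$ by $2v_{ij}v_{ji}$ and each $v$ by its sign. Multiply by $K_i$ or $N_i$ if the side $r_i$ carries one or two factors $v$.
\item For $\cB_3$, keep only the terms containing $v_{12}v_{21}\to-N_3/2$ or $H_{12}\to K_3'$. In them put $v_{31}\to K_2$ and $v_{32}\to-K_1$.
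\end{itemize}
At $\nu_i=0$ these rules give the weights of $\FF$ and $\SC$ quoted in section 2. Using $\nu K=1-K$ and $\nu N=K-2N$, they give for $\cA$
\begin{align*}
\FF&\to4K_1K_2K_3,\qquad \cW\to4K_3(K_1K_2-N_1-N_2),\qquad \cT|_{\nu=0}\to-1,\\
\cU+\cW&\to4N_3(K_1+K_2)-2K_3(N_1+N_2)-4(N_1K_2+K_1N_2).
\end{align*}
For $\cB_3$ they give
\[
\begin{array}{c|c|c}
&\mbox{as written}&\mbox{after }(1,2,3)\to(2,3,1)\\ \hline
\FF&K_3(K_1+K_2)&K_3(K_1+K_2)\\
\cU+\cW&-2K_3'(K_1+K_2)&-2N_3(K_1+K_2)-K_1K_3'\\
\cW&0&\nu_3N_3K_1\\
\cT|_{\nu=0}&-1/2&-1/2
\end{array}
\]
The third cyclic term follows from the last column by $1\leftrightarrow2$.

We add the cyclic terms using $K/\nu=1/\nu-K$ and $2K'/\nu=1/\nu-K'$. The Mellin integral in (\ref{MBX}) then contributes the weights
\begin{equation}
\frac{T^\eta}{\Gamma(2\eta)}\int[d\sigma]\,R(\nu)\prod_i\Gamma(\sigma_i)\,t_i^{-\sigma_i}=T^\eta\,R\;T^{-2\eta},\label{RT}
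\end{equation}
with
\begin{align*}
R_{\cA}&=-4\cyc\frac{N_1K_2+K_1N_2}{\nu_3},\\
R_{\cB_3}&=2K_3(K_1+K_2)-\frac{K_1+K_2}{\nu_3}-\frac{K_3+2K_2N_3}{\nu_1}-\frac{K_3+2K_1N_3}{\nu_2}.
\end{align*}
On the right of (\ref{RT}) the fractions act as operators,
\[
\frac1{\nu_i+n}\,\phi(t_i)=\int_0^1du\,u^{n-1-\eta}\,\phi(t_i/u).
\]

\paragraph{Expansion in $\eta$.}
We have
\[
\frac1{\nu_3}\,T^{-2\eta}=t_3^{-2\eta}\Big[\frac1\eta+2\eta\Lambda_3+O(\eta^2)\Big],\qquad \Lambda_3=\Li\Big(-\frac{t_1+t_2}{t_3}\Big).
\]
The pole term is independent of $t_1$ and $t_2$, so on it $\nu_1=\nu_2=-\eta$. The second line of (\ref{MBX}) carries the factor $\frac2\eta(1-\eta)\alpha_3^{-\eta}[1+O(\eta^2)]$. The contact term of (\ref{Phi}) carries $E_3=(T/t_3^2)^\eta$. Altogether, the weights of $\mu^{-2\eta}\Phi_\eta$ are
\begin{align*}
\cA^{\Phi}={}&\cyc\Big\{\Big(\frac4\eta-2\Big)\alpha_3^{-\eta}-\Big(\frac4\eta+10-4c\Big)E_3-8\eta\,(N_1K_2+K_1N_2)\Lambda_3\Big\},\\
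\cB_3^{\Phi}={}&\Big(\frac2\eta-1\Big)\alpha_3^{-\eta}+\Big(\frac2\eta-2\Big)(\alpha_1^{-\eta}+\alpha_2^{-\eta})
-\Big(\frac2\eta+2-2c\Big)E_3\\
&-\Big(\frac2\eta+\frac72-2c\Big)(E_1+E_2)+2T^\eta K_3(K_1+K_2)T^{-2\eta}\\
&-2\eta\big[(K_1+K_2)\Lambda_3+(K_3+2K_2N_3)\Lambda_1+(K_3+2K_1N_3)\Lambda_2\big].
\end{align*}
We have dropped $O(\eta^2)$, as well as constants of order $\eta$, which only redefine $n_F$ and $n_S$.

The poles cancel. At $\eta=0$ the weights are $12c-36$ and $6c-10$, so that $\Phi_0=(3c-5)\FF+2\SC$. The Ward identity (\ref{WI}) below requires the two coefficients to add up to $3$, because $D=1+3C_Fa_s+\dots$. Hence $c=2$, which proves (\ref{NLO}). The coefficient of $\SC$ was not adjusted, and it reproduces the known term $C=1-2C_Fa_s+\dots$.

Finally, put $L_i=-\frac12\ln T-l_i$, so that $E_3=e^{2\eta L_3}$ and $\alpha_3^{-\eta}=e^{\eta(L_1+L_2)}$. At $\eta=0$ the operators $K_i$ and $N_i$ integrate over $t_i\to t_i/u$ with weights $1$ and $1-u$. The terms linear in $\eta$ are then (\ref{f}) and (\ref{h}), with undetermined constants $c_f$ and $c_h$ in place of $-58-2\pi^2$ and $-15-\pi^2$.

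\section{The two constants}

By (\ref{sol}), the weights have the form (\ref{main}) for some $c_f$ and $c_h$.

\paragraph{Short-distance limit.}
For $p_3\to0$ the leading term non-analytic in $p_3^2$ comes from the current in the operator expansion of the first two currents. For transverse $e_1,e_2$ its coefficient is $C(p_1^2)(e_1\cdot e_2)p_{1\mu}/p_1^2$, which is the definition of the Bjorken coefficient function. Correlating with the third current and passing to the Adler function, we must obtain $C(p_1^2)D(p_3^2)$ times the LO value.

In (\ref{rep}) this term comes from $t_3\to0$. Put $\xi=t_1/(t_1+t_2)$ and $\kappa=t_1t_2/(t_1+t_2)$. The measure becomes $\xi\bar\xi\,d\xi\,d\kappa\,dt_3/\kappa^2$, and $l_1=\ln\xi$, $l_2=\ln\bar\xi$. From (\ref{h}),
\[
h_3\to c_h-2\ell+2l_3\Big(\frac{l_1}{\bar\xi}+\frac{l_2}\xi\Big)-2l_1l_2+8\zeta_2
+\frac{2\xi}{\bar\xi}\big[l_1+\Li(\bar\xi)\big]+\frac{2\bar\xi}\xi\big[l_2+\Li(\xi)\big].
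\]
Here we used the inversion formula for $\Li$ and
\[
\int_0^1du\,\ln(\bar\xi+\xi/u)=-\frac\xi{\bar\xi}\,l_1,\qquad \int_0^1du\,\ln^2(\bar\xi+\xi/u)=\frac{2\xi}{\bar\xi}\,\Li(\bar\xi).
\]
Let $\lambda_i=\ln(p_i^2/\mu^2)$. The integral over $\kappa$ sets $\ell\to\lambda_1-l_1-l_2$. The integral over $t_3$, followed by the derivative that defines the Adler function, sets $\ell+l_3\to\lambda_3-1$. The averages with weight $6\xi\bar\xi$ are
\begin{gather*}
\langle l_1\rangle=-\tfrac56,\qquad \langle l_1/\bar\xi\rangle=-\tfrac32,\qquad
\langle l_1(l_1+l_2)/\bar\xi\rangle=\tfrac{15}2-3\zeta_2,\\
\langle l_1l_2\rangle=\tfrac{37}{18}-\zeta_2,\qquad \langle\xi l_1/\bar\xi\rangle=-\tfrac23,\qquad
\langle\xi\,\Li(\bar\xi)/\bar\xi\rangle=2\zeta_2-\tfrac{49}{18}.
\end{gather*}
They give $\langle h_3\rangle=4\lambda_1-6\lambda_3+c_h+15+\pi^2$. The logarithms are exactly those of $2C(p_1^2)D(p_3^2)$, and so $c_h=-15-\pi^2$.

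\paragraph{Ward identity.}
At $p_3^2=0$ we may take $e_3=p_3$, and the correlator reduces to a difference of two-point functions. In the representation (\ref{rep}) this means that, at fixed $\kappa$ and $\xi$,
\begin{equation}
\frac32\int_0^1dx_3\,\bar x_3\Big(\cB_3-\frac{x_3}2\cA\Big)=D-3a_s^2C_F\beta_0(\ell_\kappa+1),\qquad
\ell_\kappa=\ln\frac{4\kappa}{\mu^2}-\gamma_E .\label{WI}
\end{equation}
The right side is the normalized Borel transform, with parameter $4\kappa$, of the coefficient of $\delta_{\mu\nu}$ in the two-point function. For both $\FF$ and $\SC$ the left side equals $1$.

Integrate (\ref{WI}) over $\xi$, and let $\langle\cdots\rangle$ now denote the uniform average over the simplex $\sum x_i=1$. The condition becomes
\begin{equation}
\langle h_3-\tfrac12x_3f\rangle=-4\ell_\kappa-4,\qquad \ell=\ell_\kappa-l_1-l_2+\ln\bar x_3 .\label{WI2}
\end{equation}
The terms containing $\ell$ give $-\langle(2+6x_3)\ell\rangle=-4\ell_\kappa-\frac{32}3$. The rest of $f$ is symmetric, so there $x_3\to\frac13$. The single logarithms then cancel, and so do the dilogarithms that depend on both $u$ and $v$. The double logarithms give $-4\zeta_2$, because $\langle(l_1-l_2)^2\rangle=2\zeta_2$. The remaining integrals give $-8(J_1+J_2)$, where
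\[
J_1=\int_0^1du\,dv\,\Big\langle\ln\Big(\frac{x_1}u+x_2+\frac{x_3}v\Big)\Big\rangle,\qquad
J_2=\int_0^1du\,\Big\langle\Li\Big(-\frac{x_1/u+x_2}{x_3}\Big)\Big\rangle .
\]
To evaluate them, treat the $t_i$ as independent variables with density $e^{-t_i}$ and use $\ln(a/b)=\int_0^\infty dr\,(e^{-br}-e^{-ar})/r$. The average of $e^{-rt_i/u}$ over $t_i$ and $u$ is $\psi(r)=1-r\ln(1+1/r)$. Therefore
\begin{align*}
J_1&=\int_0^\infty\frac{dr}{r(1+r)}\Big[\frac1{(1+r)^2}-\psi(r)^2\Big]=2\zeta_3-\frac32,\\
J_2&=-\int_0^\infty\frac{dr}r\,\ln\Big(1+\frac1r\Big)\Big[1-\frac{\psi(r)}{1+r}\Big]=-\zeta_2-2\zeta_3 .
\end{align*}
The left side of (\ref{WI2}) is thus $-4\ell_\kappa+\frac43+4\zeta_2+c_h-\frac16c_f$. The logarithm again matches, and $c_f=-58-2\pi^2$.

\end{document}
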